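# A Many-Body Adiabatic Theorem without a Gap Condition: Yang–Lee zeros, and spins in the radiation field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an adiabatic theorem for quantum lattice systems in the thermodynamic limit that assumes neither a spectral gap nor weak interactions. The hypothesis is an equilibrium one: the low temperature partition function should have no complex zeros near the path of couplings, and this should survive perturbations of norm $\exp(-o(\ell^{d+1}))$ in boxes of side $\ell$. The threshold $\ell^{d+1}$ is sharp. Slow driving then multiplies the excess energy density of any state by at most $e^\Gamma$, where $\Gamma$ is the hyperbolic length of the path in the zero free region. We also obtain a criterion for adiabatic passage through a critical point. Finally, we show that a layer of spins, weakly coupled to the quantized radiation field, follows a slowly rotating magnetic field with excess energy $O(\log\tau/\tau)$ per spin, however many spins there are.

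## I. Introduction

This paper concerns the slow driving of a macroscopic quantum system whose ground state is not protected by a gap. Most matter is of this kind. A crystal has phonons, and anything with a charge or a magnetic moment is coupled to photons.

For a small system the absence of a gap does no harm. Avron and Elgart showed this for one atom in the Dicke model [1], and then for general Hamiltonians with a smooth spectral projection of finite rank [2]; see also [3,4]. The errors in these theorems grow with the number of particles. This is unavoidable, because in gapless systems the adiabatic and thermodynamic limits need not commute [5].

One would therefore like to know three things. Under what general condition does a large gapless system follow its ground state? What takes the place of the gap? And does a macroscopic body remain adiabatic when it is coupled to light?

Consider a lattice Hamiltonian $H_L(\lambda)$ on a torus of side $L$ in $d$ dimensions, with couplings $\lambda\in\mathbb R^n$ and lowest eigenvalue $E_L(\lambda)$. The couplings follow a path $\lambda(s)$, $s\in[0,1]$, and the state evolves by
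$$i\dot\rho(s)=\tau\,[H_L(\lambda(s)),\rho(s)] .\tag{1}$$
Closeness in norm is lost as $L\to\infty$ even for independent spins. We use instead the excess energy density
$$\delta(s)=L^{-d}\big(\operatorname{Tr}\rho(s)H_L(\lambda(s))-E_L(\lambda(s))\big).\tag{2}$$
By an adiabatic theorem we mean that $\delta(0)=0$ implies $\delta(s)\to0$ when $L,\tau\to\infty$ in any order.

Bachmann, De Roeck and Fraas [6] proved an adiabatic theorem that is uniform in the volume, assuming a uniform gap. It has been extended to fermions, to systems with a gap only locally or in the bulk [7], and, without interactions, to a mobility gap [8]. Closest to our method is the work of Greenblatt, Lange, Marcelli and Porta [9], who rotate the Duhamel series to imaginary time. They need a weak driving, a special class of analytic switching functions, and integrable Euclidean cumulants, which they verify uniformly in the temperature under a gap condition. Their method yields linear response in gapless one-dimensional systems [10]. In another direction, the Lee–Yang circle theorem has recently been used to prove gaps [11].

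Our results are as follows. First, the adiabatic theorem holds if the path meets no phase transition in the sense of Yang and Lee [12], that is, if it lies in a stably zero free region of the partition function (Theorem IV.2). Nothing is assumed about ergodicity, decay of correlations, or the nature of the excitations. Second, the place of the gap is taken by the distance to the zeros, which bounds the logarithmic derivative of $\delta$ with a sharp constant. Third, the theorem survives if the zeros approach the path like $1/\log\ell$, or if they touch it at a critical point while avoiding a suitable sector (Theorems IV.3 and IV.4). Fourth, a weakly coupled layer of spins in the radiation field is adiabatic, uniformly in its size (Theorem V.1). There no hypothesis on zeros and no rotating wave approximation is made.

Like a gap, the absence of zeros has to be established model by model. We do so for one interacting gapless chain. Analyticity in the coupling is known for certain semimetals and Luttinger liquids [13]. We expect those expansions to give the stable form needed here, but we have not checked this.

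## II. The Excess Energy and a Commutator Inequality

Let $H(s)$, $s\in[0,1]$, be a $C^1$ family of Hermitian matrices, let $E(s)$ be a real $C^1$ function, and put $K=H-E$. We write $\langle\cdot\rangle_s$ for the expectation in a state that solves $i\dot\rho=\tau[H,\rho]$.

**Theorem II.1.** Suppose that
$$\dot K=i[H,X]+Y\tag{3}$$
has Hermitian solutions, with $X$ of class $C^1$, such that
$$\|X\|+\|\dot X\|\le\xi,\qquad \pm Y\le\gamma K+\eta .\tag{4}$$
Here $\gamma(s)\ge0$ is continuous and $\xi,\eta\ge0$ are constants. Put $\Gamma(s)=\int_0^s\gamma$ and $\eta'=\eta+(3+\max\gamma)\,\xi/\tau$. Then
$$\langle K\rangle_s\le e^{\Gamma(s)}\big(\langle K\rangle_0+\eta'\big),\qquad \langle K\rangle_0\le e^{\Gamma(s)}\big(\langle K\rangle_s+\eta'\big).$$

Remarks: 1. The splitting into a commutator and a remainder is taken from [1], where the remainder is small in norm. Here it need only be bounded by the excess energy. The use of Gronwall's inequality resembles Yau's relative entropy method [14].

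2. Equation (3) is easy to solve. With $\alpha_w(A)=e^{iwH}Ae^{-iwH}$ and any $t>0$, integration by parts shows that
$$X=-\int_0^t\Big(1-\frac wt\Big)\alpha_w(\dot H)\,dw,\qquad Y=\frac1t\int_0^t\alpha_w(\dot K)\,dw\tag{5}$$
is a solution. The difficulty is the bound on $Y$, which concerns long time averages in every state.

Proof: We have $\frac d{ds}\langle K\rangle=\langle\dot K\rangle$ and $\frac d{ds}\langle X\rangle=\tau\langle i[H,X]\rangle+\langle\dot X\rangle$. Hence $q=\langle K-X/\tau\rangle$ satisfies $\dot q=\langle Y\rangle-\langle\dot X\rangle/\tau$, and
$$|\dot q|\le\gamma q+\eta+(1+\gamma)\xi/\tau .$$
Integrate forward and backward, and use $|q-\langle K\rangle|\le\xi/\tau$. ∎

## III. Solving the Commutator Inequality: A Rotation to Imaginary Time

We bound real time averages by imaginary time evolutions at complex coupling. The idea is to rotate the time and move the coupling with one and the same complex variable.

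Let $\Sigma=\{u:\operatorname{Re}u\ge0,\ \operatorname{Im}u\le0\}$, and let $K(u,t)=H_0+V(u,t)$ with $H_0\ge0$ self-adjoint. We assume that $V$ is uniformly bounded on $\Sigma\times[0,T]$, holomorphic in $u$ near $\Sigma$, jointly $C^1$ in norm, and self-adjoint for real $u$. Let $F(u)$ be the propagator from $0$ to $T$ of
$$i\partial_t\psi^u_t=u\,K(u,t)\,\psi^u_t .\tag{6}$$

**Theorem III.1.** Suppose that $\|F(-iy)\|\le e^{M_0+M_1y}$ for all $y>0$, with $M_0,M_1\ge0$. Then for every normalized initial vector $\psi$ in the domain of $H_0$,
$$\int_0^T\big\langle\psi^1_t,\big(K(1,t)+\partial_uK(1,t)\big)\psi^1_t\big\rangle\,dt\ \ge\ -M_0-M_1 .\tag{7}$$

Remark: The first half of the proof is complex interpolation in the manner of Stein [15]. The interpolated bound is an equality on the real axis, and so it can be differentiated there.

Proof: For $u\in\Sigma$ and $t\ge0$ the operators $e^{-iutH_0}$ are contractions. By the Dyson series, $F$ is strongly continuous on $\Sigma$, holomorphic inside, and bounded by $e^{C|u|}$. It is unitary for $u>0$. Thus
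$$F(u)\,e^{-iM_1u}\,u^{-2iM_0/\pi}$$
has norm at most one on both boundary rays. It is bounded near $0$ and grows at most exponentially. The Phragmén–Lindelöf theorem for a quadrant, applied to its matrix elements, gives
$$\log\|F(u)\|\le\tfrac2\pi M_0|\arg u|+M_1|\operatorname{Im}u| .$$
In particular $\|F(1-iy)\psi\|^2\le e^{2y(M_0+M_1)}$.

Since $V$ is $C^1$, the solution of (6) stays in the domain of $H_0$. For $u=1-iy$,
$$\partial_t\|\psi^u_t\|^2=2\operatorname{Im}\langle\psi^u_t,uK(u,t)\psi^u_t\rangle=-2y\,\big\langle\psi^u_t,\big(K(1,t)+\partial_uK(1,t)\big)\psi^u_t\big\rangle+O(y^2).$$
Integrate over $t$, divide by $2y$, and let $y\searrow0$.

To justify the limit, note that $\partial_t\psi^u_t$ solves the integral form of (6) with the bounded source $u(\partial_tV)\psi^u_t$. So $H_0\psi_t^u$ is bounded uniformly in $t$ and small $y$. As $\psi^u_t\to\psi^1_t$ in norm, the expectations of $H_0$ converge boundedly. ∎

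**Corollary III.1.1.** Let $K(z)$ be a matrix function that is holomorphic near $|z|\le1$ and Hermitian for real $z$. Suppose that $\|e^{-\beta K(z)}\|\le e^{M+\beta}$ for $|z|=1$ and all $\beta>0$. Then for all $t>0$,
$$\pm\frac1t\int_0^te^{iwK(0)}K'(0)e^{-iwK(0)}\,dw\ \le\ 2\Big(K(0)+1+\frac Mt\Big).\tag{8}$$

Proof: Apply Theorem III.1 to $K(z(u))$ with $z(u)=\pm(1-u)/(1+u)$ and $T=t$. We have $|z(-iy)|=1$, so we may take $M_0=M$ and $M_1=t$. Finally, $z(1)=0$ and $z'(1)=\mp\frac12$. ∎

## IV. Adiabatic Theorem for Lattice Systems

### A. The Models

Each site of $\mathbb Z^d$ carries a finite spin or finitely many fermionic modes. In the second case all interactions are even. Let
$$h(\lambda)=h^{(0)}+\sum_{j=1}^n\lambda_jh^{(j)},$$
with Hermitian $h^{(j)}$ supported in $[0,R]^d$, and let $h_x(\lambda)$ be its translates. $H_L(\lambda)$ is the sum of the $h_x(\lambda)$ over the torus.

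The hypothesis concerns test boxes of side $\ell>2R$. Let $H^\ell(\lambda)$ be the Hamiltonian of such a box, with free or periodic boundary conditions as one prefers, and let $E^\ell(\lambda)$ be its lowest eigenvalue.

Gapless phases are often protected by symmetry, so we allow for it. Choose any group, possibly trivial, of linear $*$-automorphisms and $*$-antiautomorphisms that fix every $H^\ell(\lambda)$. The antiautomorphisms represent antiunitary symmetries. Let $\mathcal S$ be the space of operators fixed by the group. It is closed under adjoints, and together with $T$ it contains $T(T^*T)^k$ for all $k\ge0$.

**Definition.** Let $D\subset\mathbb C^n$ be open and bounded, and let $A\ge\ell^d$. The box is *$(D,A)$-regular* if, for all $\beta$ above some threshold,
$$Z_\beta(\lambda,W)=\operatorname{Tr}e^{-\beta(H^\ell(\lambda)+W)}\neq0\quad\text{whenever }\lambda\in D,\ W\in\mathcal S,\ \|W\|<e^{-A}.\tag{9}$$
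We call $D$ a *Yang–Lee domain* if there is a sequence $\ell\to\infty$ of $(D,A_\ell)$-regular boxes with $A_\ell=o(\ell^{d+1})$.

The threshold for $\beta$ may depend on $\ell$ in any way. For $W=0$, (9) is the classical criterion for the absence of a phase transition, taken at zero temperature.

The added stability is mild, since $W$ is smaller than the typical many-body level spacing as soon as $A_\ell/\ell^d$ is large. It holds, with $A_\ell=O(\ell^d)$, whenever zeros are absent in a ball of symmetric interactions whose norm weights a term on $k$ sites by $e^{Ck}$. Indeed, $W$ is an interaction with a single term. Weakly interacting band insulators are an example [16].

A *disc* in $D$ is a holomorphic map $p$ from $\{|z|<1+\epsilon\}$ to $D$, for some $\epsilon>0$, that is real for real $z$. A continuous function $\gamma\ge0$ is a *speed bound* for a real path $\lambda(s)$ if for each $s$ there is a disc with
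$$p(0)=\lambda(s),\qquad\gamma(s)\,p'(0)=2\dot\lambda(s).\tag{10}$$
If the path stays at distance greater than $r$ from $\partial D$, straight discs give the speed bound $\gamma=2|\dot\lambda|/r$. If $n=1$ and $D$ is simply connected and symmetric about the real axis, the Riemann map gives any multiple greater than one of the speed in the hyperbolic metric of $D$.

### B. Spectral Properties

For complex $\lambda$ the Hamiltonian is far from normal, and its spectrum alone does not control its semigroup. This is the reason for the perturbation $W$.

**Lemma IV.1.** Let the box be $(D,A)$-regular and put $\nu=1+\sup_D\|H^\ell(\lambda)\|$. Then $E^\ell$ is real analytic on $D\cap\mathbb R^n$. For every disc $p$, the function $E^\ell\circ p$ has a holomorphic extension $E(z)$, and
$$\big\|e^{-\beta(H^\ell(p(z))-E(z))}\big\|\le13\,\nu^2e^{A+\beta},\qquad\beta>0.\tag{11}$$

Proof: The pairs $(z,W)$, with $z$ in the domain of $p$ and $W$ as in (9), form a convex set. On it $-\beta^{-1}\log Z_\beta(p(z),W)$ is holomorphic for large $\beta$. We choose the branch that is real for real $z$ and Hermitian $W$. At such points it converges, as $\beta\to\infty$, to the lowest eigenvalue. Its real part is bounded below uniformly. By Vitali's theorem it converges everywhere to a holomorphic function $E(z,W)$. The same argument on a ball of $\mathbb C^n$ shows that $E^\ell$ is real analytic.

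Write $Z_\beta=\sum_je^{-\beta E_j}$, a sum over eigenvalues. After their common modulus is removed, the terms with least $\operatorname{Re}E_j$ form a nonzero almost periodic function of $\beta$, which does not tend to zero. Hence
$$\operatorname{Re}E(z,W)=\min\operatorname{Re}\operatorname{spec}\big(H^\ell(p(z))+W\big).\tag{12}$$
So $\mu\mapsto\nu+\operatorname{Re}E(z,\mu W)$ is harmonic for $|\mu|\,\|W\|<e^{-A}$, with values in $[0,2\nu]$. Harnack's inequality gives
$$\operatorname{Re}E(z,W)\ge\operatorname{Re}E(z,0)-4\nu e^A\|W\| .\tag{13}$$

We turn this into a resolvent bound by the usual argument for pseudospectra [17]. Let $K=H^\ell(p(z))-\operatorname{Re}E(z,0)$, let $\operatorname{Re}\zeta=-1$, and put $T=K-\zeta$. Let $\sigma^2$ be the least eigenvalue of $T^*T$ and $\Pi$ its spectral projection. Then $W=-T\Pi$ lies in $\mathcal S$ and has norm $\sigma$, and $\zeta$ is an eigenvalue of $K+W$. Either $\sigma\ge e^{-A}$, or (12) and (13) give $4\nu e^A\sigma\ge1$. In both cases
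$$\|(K-\zeta)^{-1}\|\le4\nu e^A .$$

The spectrum of $K$ lies in $\operatorname{Re}\zeta\ge0$, and $\|K\|\le2\nu$. Write $e^{-\beta K}$ as a Cauchy integral over the boundary of the rectangle
$$-1\le\operatorname{Re}\zeta\le2\nu+1,\qquad|\operatorname{Im}\zeta|\le2\nu+1 .$$
Its length is at most $20\nu$, and on the three other sides the resolvent has norm at most one. This gives (11) with $E(z)=E(z,0)$. ∎

### C. The Adiabatic Theorem

**Theorem IV.2.** Let $\lambda(s)$ be a real $C^2$ path in a Yang–Lee domain $D$. Let $\gamma$ be a speed bound and $\Gamma(s)=\int_0^s\gamma$. There is a function $\varepsilon(L,\tau)$, tending to zero as $\min(L,\tau)\to\infty$, such that for every initial state and every $s$,
$$e^{-\Gamma(s)}\delta(0)-\varepsilon\ \le\ \delta(s)\ \le\ e^{\Gamma(s)}\delta(0)+\varepsilon .\tag{14}$$
In particular, $\sup_s\delta(s)\to0$ if the system starts in a ground state. If $A_\ell=O(\ell^d)$ and the ratios of successive $\ell$ are bounded, then
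$$\varepsilon\le C\big(\tau^{-1/(d+3)}+L^{-1/2}\big).\tag{15}$$

Remarks: 1. The theorem controls local observables. Start in a ground state and average $\rho(s)$ over translations. Every limit point as $L,\tau\to\infty$ is a translation invariant state of minimal energy density. If there is only one such state, all local expectations converge to their values in it.

2. The factor $e^\Gamma$ cannot be improved. For independent spins with $H(\lambda)=\lambda\sum_x\sigma^3_x$, every relatively compact open subset of the right half plane is a Yang–Lee domain. The hyperbolic metric on the real axis is $d\lambda/\lambda$, and $\delta$ is exactly proportional to $\lambda$.

3. For a thermal state, the logarithmic derivative of the excess energy along an adiabat is a Grüneisen parameter. Thus (14) says that it is at most $2/r$ at distance $r$ from the zeros, and that the same holds for states far from thermal equilibrium. The lower bound says that slow driving in a Yang–Lee domain cannot cool a state to zero excess energy.

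4. The condition $A_\ell=o(\ell^{d+1})$ cannot be replaced by $O(\ell^{d+1})$; see Section IV E. We do not claim that the rate (15) is optimal.

Proof: We shall show that for one $(D,A)$-regular box, any $L\ge2\ell$ and any $t\ge1$,
$$\delta(s)\le e^{\Gamma(s)}\big(\delta(0)+\varepsilon_1\big),\qquad\delta(0)\le e^{\Gamma(s)}\big(\delta(s)+\varepsilon_1\big),\tag{16}$$
where
$$\varepsilon_1=C(1+\max\gamma)\Big(\frac A{t\ell^d}+\frac t\ell+\frac{t^{d+2}}\tau\Big).\tag{17}$$
Here $C$ depends only on the interaction, on the $C^2$ norm of the path, and on a bound for $|\lambda|$ in $D$.

Put $N=L^d$. We apply Theorem II.1 with
$$H(s)=H_L(\lambda(s)),\qquad E(s)=N\ell^{-d}E^\ell(\lambda(s)),$$
and with $X,Y$ given by (5). We use the Lieb–Robinson bound [18] in the form
$$\|[\alpha_w(a),b]\|\le C\|a\|\,\|b\|\,e^{v|w|-2\operatorname{dist}(a,b)},$$
for even operators $a,b$ that act on at most $(R+1)^d$ sites each.

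*The bound on $X$.* Summing the Lieb–Robinson bound gives $\|[\dot H,\alpha_w(\dot H)]\|\le CN(1+w)^d$. Since
$$\partial_s\,\alpha_w(\dot H)=\alpha_w(\ddot H)+\int_0^w\alpha_{w-w'}\big(i[\dot H,\alpha_{w'}(\dot H)]\big)\,dw',$$
we may take $\xi=CNt^{d+2}$.

*The bound on $Y$ in a box.* Let $Q$ run over the $N$ translates of the box in the torus. Let $H_Q$ be the copy of $H^\ell(\lambda(s))$ on $Q$, let $\alpha^Q$ be its dynamics, and put $K_Q=H_Q-E^\ell(\lambda(s))$.

Take the disc (10). By Lemma IV.1, Corollary III.1.1 applies to $K(z)=H^\ell(p(z))-E(z)$ with $M=A+\log(13\nu^2)\le CA$. By (10), $\dot K_Q=\frac\gamma2K'(0)$. Therefore
$$\pm\frac1t\int_0^t\alpha^Q_w(\dot K_Q)\,dw\le\gamma\Big(K_Q+1+\frac{CA}t\Big).\tag{18}$$

*From the box to the torus.* Each $h_x$ lies inside at least $(\ell-R)^d$ and at most $\ell^d$ of the boxes. Each box has $O(\ell^{d-1})$ boundary terms. Hence
$$\Big\|K-\ell^{-d}\sum_QK_Q\Big\|\le CN/\ell .\tag{19}$$
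All terms of $H-H_Q$ lie within distance $R$ of the complement of $Q$. For $h_x$ inside $Q$, Duhamel's formula and the Lieb–Robinson bound give
$$\|\alpha_w(\dot h_x)-\alpha^Q_w(\dot h_x)\|\le\int_0^w\|[H-H_Q,\alpha_{w'}(\dot h_x)]\|\,dw'\le Ce^{vw-\operatorname{dist}(x,Q^c)} .$$
The left side is also bounded by a constant. Its sum over $x$ is therefore at most $C(1+w)\ell^{d-1}$, and
$$\Big\|\alpha_w(\dot K)-\ell^{-d}\sum_Q\alpha^Q_w(\dot K_Q)\Big\|\le CN(1+w)/\ell .\tag{20}$$
Now sum (18) over $Q$ with weight $\ell^{-d}$ and use (19) and (20). We obtain (4) with
$$\eta=CN(1+\max\gamma)\Big(\frac A{t\ell^d}+\frac t\ell\Big).$$

*The reference energy.* Let $e(\lambda)=\lim L^{-d}E_L(\lambda)$. By (19), $e\ge\ell^{-d}E^\ell-C/\ell$. A product of box ground states, used as a trial state, gives $e\le\ell^{-d}E^\ell+C/\ell$. Neither bound uses regularity, so both also hold with $L$ in place of $\ell$. Thus $\delta$ and $\langle K\rangle/N$ differ by at most $C/\ell$, and Theorem II.1 gives (16).

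*The choice of $t$ and $\ell$.* Put $a_\ell=A_\ell/\ell^{d+1}$ and $t=\ell\sqrt{a_\ell}\ge1$. The first two terms in the bracket of (17) both equal $\sqrt{a_\ell}$. Letting first $L,\tau\to\infty$ and then $\ell\to\infty$ proves (14). For (15) take $t=\sqrt\ell$, with $\ell\le L/2$ of the order of $\min(L,\tau^{2/(d+3)})$. ∎

### D. Zeros that Approach the Real Axis

The zero free region may shrink with the volume.

**Theorem IV.3.** Let $c>0$ and $0<\kappa\le1$. Let $D_\ell$ be the complex neighborhood of radius $c/\log\ell$ of a real $C^2$ path. Suppose that a sequence of boxes with $\ell\to\infty$ is $(D_\ell,\ell^{d+1-\kappa})$-regular. If the system starts in a ground state, then $\sup_s\delta(s)\to0$ as $L,\tau\to\infty$.

Proof: We may take $\gamma\le C\log\ell$. Divide $[0,1]$ into finitely many intervals, independently of $\ell$, on each of which $\exp\int\gamma\le\ell^{\kappa/4}$. Suppose that $\delta\to0$ at the start of an interval. Then (16), with $t=\ell^{1-\kappa/2}$, bounds the upper limit of $\sup\delta$ on that interval by $C\ell^{-\kappa/4}\log\ell$. Let $\ell\to\infty$ and pass to the next interval. ∎

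The zeros may also touch the path. Let $n=1$, and let $\lambda$ increase at constant speed from $-1$ to $1$.

**Theorem IV.4.** Suppose that each point of $[-1,1]\setminus\{0\}$ lies in a Yang–Lee domain. Suppose that every relatively compact open subset of a sector $\{0<|\lambda|<r,\ |\arg\lambda|<\theta\}$, with $r\le1$ and $\theta\le\pi/2$, is a Yang–Lee domain. Assume that
$$2e(0)-e(\sigma)-e(-\sigma)=o\big(\sigma^{\pi/2\theta}\big),\qquad\sigma\searrow0 .\tag{21}$$
If the system starts in a ground state, then $\sup\delta\to0$ as $L,\tau\to\infty$.

Remark: For $\theta=\pi/2$, condition (21) says only that the transition is not of first order. If $e''$ is bounded, any $\theta>\pi/4$ will do.

Proof: Regard $\delta$ as a function of $\lambda$, and let $\bar\delta$ be its upper limit as $L,\tau\to\infty$. The function $\delta$ is Lipschitz, uniformly in $L$ and $\tau$, so it suffices to show that $\bar\delta=0$. By Theorem IV.2 and continuity, $\bar\delta=0$ on $[-1,0]$.

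Let $K(\lambda)$ be the affine function of $\lambda$ that equals $H_L(\pm\sigma)-E_L(\pm\sigma)$ at $\pm\sigma$. It differs from $H_L(\lambda)$ by a scalar. Since $K(-\sigma)\ge0$, we have $K'\le K(\lambda)/(\lambda+\sigma)$ for $\lambda\ge0$. So $\langle K\rangle$ at most doubles between $0$ and $\sigma$, which gives
$$\bar\delta(\sigma)\le2e(0)-e(\sigma)-e(-\sigma).$$

The function $\varphi=w/(1-w^2)$, with $w=(\lambda/r)^{\pi/2\theta}$, maps the sector conformally onto the right half plane. For $0<c<1$ and $\lambda\in[\sigma,r/2]$, the discs
$$p(z)=\varphi^{-1}\Big(\varphi(\lambda)\,\frac{1+cz}{1-cz}\Big)$$
lie in a compact part of the sector. They give the speed bound $c^{-1}\frac d{ds}\log\varphi(\lambda(s))$. Apply Theorem IV.2 and let $c\nearrow1$:
$$\bar\delta(\lambda)\le\frac{\varphi(\lambda)}{\varphi(\sigma)}\,\bar\delta(\sigma),\qquad\sigma\le\lambda\le r/2 .$$
By (21) the right side tends to zero with $\sigma$. On $[r/2,1]$ use Theorem IV.2 once more. ∎

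### E. Two Examples

*The threshold is sharp.* Take spinless fermions that hop in the first coordinate direction $e_1$:
$$H(\lambda)=\sum_x\Big((1+i\lambda)\,c_x^*c_{x+e_1}+(1-i\lambda)\,c_{x+e_1}^*c_x\Big).$$
On the torus all these operators commute, and $e(\lambda)=-\frac2\pi\sqrt{1+\lambda^2}$. A ground state of $H_L(0)$ has current $o(L^d)$, and the current is conserved. So for every $\tau$, as $L\to\infty$,
$$\delta\to\tfrac2\pi\big(\sqrt{1+\lambda^2}-1\big).$$
The adiabatic theorem fails, although $e$ is analytic.

Now take free boxes of even side and $D=\{|\lambda|<\frac12\}$. As in the Hatano–Nelson model [19], put $G=\exp(\vartheta\sum_xx_1c_x^*c_x)$ with $e^{2\vartheta}=(1+i\lambda)/(1-i\lambda)$. Then
$$GH^\ell(\lambda)G^{-1}=\sqrt{1+\lambda^2}\,H^\ell(0),\qquad\|G\|\,\|G^{-1}\|\le e^{C\ell^{d+1}} .$$
The operator $\sqrt{1+\lambda^2}\,H^\ell(0)$ is normal, and $\operatorname{Re}\sqrt{1+\lambda^2}>\frac12$. The ground state of $H^\ell(0)$ is simple, with gap $2\sin\frac\pi{2\ell+2}\ge1/\ell$.

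If $\|GWG^{-1}\|\le1/(8\ell)$, one simple eigenvalue of $H^\ell(\lambda)+W$ therefore lies at least $1/(4\ell)$ to the left of all the others, and (9) follows. So the boxes are $(D,C\ell^{d+1})$-regular, in every dimension.

*An interacting gapless chain.* Let $d=1$, $\tilde c_x=\frac12(c_{x-1}+c_{x+1})$, and
$$H(\lambda)=\sum_xc_x^*\tilde c_x+\lambda\sum_x\tilde c_x^{\,*}\tilde c_{x+1}^{\,*}\tilde c_{x+1}\tilde c_x .$$
For a Fourier mode $\hat c_k$, the commutator $[H_L,\hat c_k]$ is $L^{-1/2}\cos k$ times a sum of $L$ local odd operators. Its anticommutator with its adjoint shows that its norm is at most $C|\cos k|$. For $k$ near $\pi/2$, either $\hat c_k$ or $\hat c_k^*$ then creates an excitation of energy $O(1/L)$. The chain is gapless for every real $\lambda$.

To verify (9) we use the tree–determinant bound [16,20], which says the following. Let $\psi_i$ be annihilation operators of vectors of norm at most one. Suppose that their time ordered covariance in a free Gibbs state has $L^1$ norm at most $\alpha$, taken over time and over either index. Let the interaction be an even normal ordered polynomial in the $\psi_i,\psi_i^*$. There is an absolute constant $C_0$ such that the series for $\log Z$ converges, and so $Z\ne0$, if
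$$\alpha\,\max_i\sum_{\text{monomials containing }i}|\text{coefficient}|\;C_0^{\,\text{degree}}<1 .$$

Take rings with $\ell\equiv2\bmod4$, so that $|\cos k|\ge2/\ell$, and let $\mathcal S$ be the even operators. As $\beta\to\infty$ at fixed $\ell$, the $L^1$ norms of the covariances tend to their ground state values. The ground state covariance of the $\tilde c_x$ is the periodization in $x$ of
$$\pm\frac1{2\pi}\int_{t\cos k>0}\cos^2k\;e^{ikx-t\cos k}\,dk=O\big((1+|x|+|t|)^{-3}\big).$$
The decay in $t$ is immediate, and the decay in $x$ follows from three integrations by parts. So its $L^1$ norm is bounded uniformly in $\ell$. Covariances that involve a $c_x$ have $L^1$ norm $O(\ell^2)$.

We therefore take for the $\psi_i$ the operators $\tilde c_x$ and $\ell^{-2}c_x$, and obtain $\alpha\le C$. Written in the $\ell^{-2}c_x$, any even $W$ contributes at most $(C\ell)^{4\ell}\|W\|$ to the sum above. Thus a small complex disc about $\lambda=0$ is a Yang–Lee domain, with $A_\ell=C\ell\log\ell$.

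## V. Adiabatic Theorem for a Layer of Spins in the Radiation Field

### A. The Model

Let $\Lambda$ be any set of $N$ sites of the plane lattice $\mathbb Z^2\subset\mathbb R^3$, each carrying a spin $\frac12$. Let $H_f$ be the energy of transverse photons of frequency $|k|$. The Hamiltonian is
$$H(s)=\sum_xB_x(s)\cdot\sigma_x+H_f+g\sum_{x,j}\sigma_x^j\big(a^*(f_{xj})+a(f_{xj})\big)+g^2\sum_{x\ne y}\sum_{i,j}J^{ij}_{xy}\sigma_x^i\sigma_y^j .\tag{22}$$
The third term couples the spins to the quantized magnetic field:
$$f_{xj}(k,\epsilon)=i\chi(k)\,|k|^{-1/2}\,\big(k\times e_\epsilon(k)\big)_j\,e^{-ik\cdot x}.$$
Here $\chi$ is a real Schwartz function and the $e_\epsilon$ are polarization vectors. The last term is an optional direct interaction, with $J$ real and $|J^{ij}_{xy}|\le|x-y|^{-3}$.

The external fields are $C^2$ and satisfy
$$|B_x(s)|\ge m>0,\qquad|\dot B_x|+|\ddot B_x|\le m' .$$
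They may rotate through any angle. $H(s)$ is self-adjoint on the domain of $H_f$ and bounded below, and it has no gap.

The field enters through the covariance $C_{xi,yj}(t)=\langle f_{xi},e^{-t|k|}f_{yj}\rangle$, which is
$$C_{xi,yj}(t)=\int\chi(k)^2\,|k|\Big(\delta_{ij}-\frac{k_ik_j}{|k|^2}\Big)e^{ik\cdot(x-y)-t|k|}\,d^3k .$$
By scaling and integration by parts, a smooth shell $|k|\sim2^{-n}$, $n\ge0$, contributes at most $C2^{-4n}(1+2^{-n}(|x-y|+t))^{-5}$. The remaining part decays rapidly. Hence $|C_{xi,yj}(t)|\le C(1+|x-y|+t)^{-4}$, and summing over the plane gives
$$\sum_{y,i,j}|C_{xi,yj}(t)|\le C(1+t)^{-2}.\tag{23}$$

### B. The Adiabatic Theorem

Let $i\dot\psi=\tau H(s)\psi$, with $\psi(0)$ a unit vector in the domain of $H_f$. Put
$$\delta(s)=N^{-1}\big(\langle\psi(s),H(s)\psi(s)\rangle-\inf\operatorname{spec}H(s)\big).$$

**Theorem V.1.** There is $g_0>0$, depending only on $m$ and $\chi$, such that for $|g|\le g_0$,
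$$\delta(s)\le C\Big(\delta(0)+\frac{\log(2+\tau)}\tau\Big),\qquad s\in[0,1].\tag{24}$$
The constant $C$ depends only on $m$, $m'$ and $\chi$, and not on $\Lambda$.

Remarks: 1. The logarithm in (24) comes from the $t^{-2}$ tail in (23). A single atom with the infrared singularity of [1] has the same tail.

2. The only decay used is (23) and the summability of $J$. For a three-dimensional crystal the sum in (23) diverges logarithmically, and that case is not covered.

The proof needs one imaginary time estimate. Fix $s_0$. For $b\in\mathbb C^{3N}$ put $\|b\|=\max|b_{xj}|$ and
$$H[b]=H(s_0)+\sum_x|B_x(s_0)|+\sum_xb_x\cdot\sigma_x .$$

**Lemma V.2.** There are $r,g_0,C>0$, depending only on $m$ and $\chi$, such that the following holds for $|g|\le g_0$. The function $E[b]=\inf\operatorname{spec}H[b]$ extends holomorphically to $\|b\|<2r$, with $|E[b]|\le CN$. If $\|b(t)\|\le r$ and $\|\partial_tb(t)\|\le\kappa/\beta$ on $[0,\beta]$, then
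$$\Big\|\mathrm T\exp\Big(-\int_0^\beta\big(H[b(t)]-E[b(t)]\big)\,dt\Big)\Big\|\le\exp\big(C(1+\kappa)N\log(2+\beta)\big).\tag{25}$$

The lemma is proved in the Appendix.

Proof of Theorem V.1: Divide $[0,1]$ into finitely many intervals on each of which $\|B(s)-B(s_0)\|\le r/2$, where $s_0$ is the left endpoint. Choose $c>0$ with $4cm'\le r$, and put
$$b(u,s)=B(s)-B(s_0)+2c\,\frac{1-u}{1+u}\,\dot B(s).$$
Then $\|b\|\le r$ for $u\in\Sigma$, and $\partial_ub(1,s)=-c\dot B(s)$.

Fix $s$ in the interval. Apply Theorem III.1 to $K=H[b]-E[b]$, evaluated at $b=b(u,s_0+t/\tau)$, with $T=\tau(s-s_0)$. The operator $F(-iy)$ has the form in (25), with $\beta=yT$ and $\kappa\le C$. Since $\log(2+yT)\le\log(2+\tau)+y$, we may take $M_0=CN\log(2+\tau)$ and $M_1=CN$.

At $u=1$, the solution of (6) is $\psi$ up to a phase. The expectation of $K$ is $N\delta$, and that of $\partial_uK$ is $-cN\dot\delta$. So (7) reads
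$$c\big(\delta(s)-\delta(s_0)\big)\le\int_{s_0}^s\delta(s')\,ds'+C\,\frac{\log(2+\tau)}\tau .$$
Gronwall's inequality, used on each interval in turn, gives (24). ∎

## Appendix: The Layer in Imaginary Time

We prove Lemma V.2 by a polymer expansion of a familiar kind [21]. The only unusual points are the weight (27), which produces the logarithm, and the passage from matrix elements to the norm.

Let $T_*$ be a large constant, to be fixed below. Assume first that $\beta\ge T_*$, and choose $T\in[T_*,2T_*]$ so that $\beta/T$ is an integer. Let $h_x=B_x(s_0)\cdot\sigma_x+|B_x(s_0)|$, and let $\Omega_x$ be its ground state. Then
$$e^{-Th_x}=|\Omega_x\rangle\langle\Omega_x|+R_x,\qquad\|R_x\|\le e^{-2mT}.$$

*Removing the photons.* Consider the vectors
$$\Psi=\bigotimes_x(\Omega_x+\zeta_x)\otimes e^{a^*(f)}|0\rangle,$$
with $\|\zeta_x\|\le e^{-4mT_*}$ and $\|f\|$ small. They span a dense subspace. For a piecewise continuous path with $\|b(t)\|<2r$, $t\ge0$, and a multiple $\Theta$ of $T$, put
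$$Z=\Big\langle\Psi,\mathrm T\exp\Big(-\int_0^\Theta H[b(t)]\,dt\Big)\Psi\Big\rangle .$$
By the Dyson series and Wick's theorem, $Z$ is $\exp\langle f,e^{-\Theta|k|}f\rangle$ times the time ordered expectation of $e^I$ for free spins, where
$$I=-\int\sum\tilde b_{xj}(t)\,\sigma_x^j(t)\,dt-g^2\!\int\sum J^{ij}_{xy}\sigma^i_x(t)\sigma^j_y(t)\,dt+g^2\!\iint_{t>t'}\sum C_{xi,yj}(t-t')\,\sigma^i_x(t)\sigma^j_y(t')\,dt\,dt'$$
and
$$\tilde b_{xj}(t)=b_{xj}(t)+g\langle f_{xj},e^{-t|k|}f\rangle+g\langle f,e^{-(\Theta-t)|k|}f_{xj}\rangle .$$
The expectation of a monomial is formed by inserting its Pauli matrices, at their times, into the contraction semigroup generated by $\sum h_x$. We take $\|f\|$ so small that $\|\tilde b-b\|\le r/2$.

*Polymers.* A cell is a set $\{x\}\times[jT,(j+1)T]$. Write $I=\sum_eI_e$, where $e$ is the set of one or two cells in which the spins of a term lie. Let $\bar I_e$ be the sum of the integrated absolute values of the coefficients of $I_e$, with $|\tilde b_{xj}|$ replaced by $3r$. Expand
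$$e^I=\prod_e\big(1+(e^{I_e}-1)\big).$$
In every cell that meets no chosen $e$, insert $|\Omega_x\rangle\langle\Omega_x|+R_x$. Treat each boundary vector $\Omega_x+\zeta_x$ as one more cell, with $\zeta_x$ in the role of $R_x$.

A *link* is either a chosen $e$, with majorant $e^{\bar I_e}-1$, or a cell that carries $R_x$ or $\zeta_x$, with majorant $e^{-2mT}$. Two links *touch* if they contain equal or consecutive cells of the same spin. A polymer is a connected set of links. Sets that do not arise in the expansion are given weight zero.

The projections $|\Omega_x\rangle\langle\Omega_x|$ have rank one, so each term of the expansion is a product of weights of polymers that do not touch. The weight of a polymer is bounded by the product of the majorants of its links. It is holomorphic in $\tilde b$ for $\sup\|\tilde b\|<3r$, and depends only on the values of $\tilde b$ in the cells of the polymer.

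*Convergence.* We use the Kotecký–Preiss theorem [22]. It says that if the polymer weights are bounded by $z(P)$, and
$$\sum_{P'\text{ touching }P}z(P')\,e^{|P'|}\le|P|\quad\text{for all }P,\tag{26}$$
then the logarithm of the polymer sum is an absolutely convergent sum $\sum_{\mathcal C}\phi(\mathcal C)$ over clusters. Each $\phi(\mathcal C)$ is a combinatorial factor times a product of weights. Moreover, the sum of the $|\phi(\mathcal C)|$, computed with the weights $z$, over clusters touching $P$ is at most $|P|$. Here $|P|$ is the number of links in $P$.

The *length* of a link or of a cluster is that of the shortest time interval containing its cells. Put
$$\omega(t)=1+\frac{\min(t,\beta)}{\log(2+\beta)} .\tag{27}$$
This function is nondecreasing, $\omega(t+t')\le\omega(t)\omega(t')$, and $\int_0^\infty\omega(t)(1+t)^{-2}dt\le4$. Give each link the value majorant times $\omega(\text{length})$, and let $z(P)$ be the product of these values. By (23), the values of the links containing a given cell add up to at most
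$$\epsilon_0=(1+2T)e^{-2mT}+C(T_*)(r+g^2),$$
uniformly in $\beta$ and $\Lambda$. Choose $T_*$ large, and then $r$ and $g_0$ small, so that $6e^2\epsilon_0\le1$.

A link touches only links that contain one of at most six cells. Induction on the depth of a spanning tree then shows that the sum of $z(P)e^{|P|}$ over polymers containing a given link is at most $e^2$ times the value of that link. This proves (26).

Let $\bar\phi(\mathcal C)$ be the bound on $|\phi(\mathcal C)|$ obtained from the majorants. It is invariant under time shifts by $T$. The length $t_{\mathcal C}$ of a cluster is at most the sum of the lengths of its links. Hence, summing over clusters that begin at a given time,
$$\sum\bar\phi(\mathcal C)\,\omega(t_{\mathcal C})\le N,\qquad\text{and so}\qquad\sum\bar\phi(\mathcal C)\min\Big(1,\frac{t_{\mathcal C}}\beta\Big)\le\frac{N\log(2+\beta)}\beta .\tag{28}$$
By Cauchy's estimate, two paths of norm at most $5r/2$ that differ by at most $\epsilon$ in the cells of $\mathcal C$ give values of $\phi(\mathcal C)$ that differ by at most $C\epsilon\,\bar\phi(\mathcal C)$.

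*The energy.* Let $\Theta\to\infty$ at fixed $N$ and $\beta$. The difference $\tilde b-b$ tends to zero away from the two ends of $[0,\Theta]$. By (28) and dominated convergence, neither it nor the clusters that reach the ends contribute more than $o(\Theta)$. Thus
$$\log Z=\sum_{0\le jT<\Theta}\ \sum_{\mathcal C\text{ begins at }jT}\phi\big(\mathcal C;b(\cdot)\big)+o(\Theta).\tag{29}$$
For constant $b$, define $E[b]$ so that the inner sum is $-TE[b]$. This function is holomorphic and bounded by $N/T_*$. For real $b$, (29) and the density of the span of the $\Psi$ show that $E[b]=\inf\operatorname{spec}H[b]$. By analytic continuation, $E$ does not depend on $T$, and $E[\bar b]=\overline{E[b]}$.

*The norm.* Let $b(t)$ be as in the lemma, and let $U=\mathrm T\exp(-\int_0^\beta H[b(t)]\,dt)$. Extend the path by $\overline{b(2\beta-t)}$ to $[\beta,2\beta)$, and then periodically. For $\Theta=2k\beta$ we have $Z=\langle\Psi,(U^*U)^k\Psi\rangle$.

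In each term of (29), freeze the path at its value $b(jT)$. If the cluster does not cross a multiple of $\beta$, the error is at most $C\kappa\,\bar\phi(\mathcal C)\,t_{\mathcal C}/\beta$, and $t_{\mathcal C}\le\beta$. If it does cross, the error is at most $2\bar\phi(\mathcal C)$, and this happens for a fraction at most $\min(1,t_{\mathcal C}/\beta)$ of its time shifts. By (28), the total error per period is at most $C(1+\kappa)N\log(2+\beta)$.

What remains is a Riemann sum for $-\int E[b(t)]\,dt$, with error at most $C\kappa N$ per period. Therefore
$$\limsup_{k\to\infty}\frac1k\log\langle\Psi,(U^*U)^k\Psi\rangle\le-2\operatorname{Re}\int_0^\beta E[b(t)]\,dt+C(1+\kappa)N\log(2+\beta).$$
The $\Psi$ span a dense subspace, so by the spectral theorem the right side bounds $\log\|U^*U\|$. This is (25) for $\beta\ge T_*$.

For $\beta<T_*$ it suffices to note that the Hermitian part of $H[b]-E[b]$ is at least $E[\operatorname{Re}b]-\operatorname{Re}E[b]\ge-CN$. ∎
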